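\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Vn}{V_{,\nu}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Sharp Heintze-Karcher type inequalities]{A classification of sharp Heintze-Karcher type inequalities in hyperbolic space}
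\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine all inequalities $\int_\Sigma(A(H)V+B(H)\Vn)\,d\mu\geq0$ which hold on the boundaries of bounded domains in hyperbolic space and are equalities on geodesic spheres. Here $H$ is the mean curvature, $V=\cosh r$, and $\Vn$ is the support function. In particular, the shifted Heintze-Karcher inequality holds for every shift in $[-1,1]$, in a stronger form that needs no curvature assumption. We also remove static convexity from the inequality of Li, Wei and Xu for every real shift, which answers their question in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
By a theorem of Alexandrov \cite{Al}, round spheres are the only closed embedded hypersurfaces of constant mean curvature in Euclidean space. The integral proofs of this fact, due to Reilly \cite{Re}, Ros \cite{Ros} and Montiel and Ros \cite{MR}, led to the Heintze-Karcher inequality $\int_{\partial\Omega}\frac nH\,d\mu\geq(n+1)\operatorname{Vol}(\Omega)$ for mean convex domains in $\R^{n+1}$, which has its origin in \cite{HK}. Hyperbolic space carries several inequalities of this type.

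Throughout the paper, $\Omega\subset\HH^{n+1}$ is a bounded connected open set with smooth boundary $\Sigma$, outward unit normal $\nu$ and normalized mean curvature $p=H/n$. We let $r$ be the distance to a fixed point $o$, and put
\[
V=\cosh r,\qquad \Vn=\la\bn V,\nu\ra,\qquad R=\max_\Sigma r .
\]

\begin{thmA}[\cite{Br,HWZ,LWX}]
Let $\e\in\{-1,0,1\}$. If $p>\e$ on $\Sigma$, then
\begin{equation}\label{shift}
\int_\Sigma\frac{V-\e\Vn}{p-\e}\,d\mu\geq(n+1)\int_\Omega V\,d\vol,
\end{equation}
with equality exactly for geodesic balls.
\end{thmA}

The case $\e=0$ is due to Brendle \cite{Br}. The case $\e=1$ is the main theorem of Hu, Wei and Zhou \cite{HWZ}, obtained earlier for curves by Li and Xu \cite{LXu}. The case $\e=-1$ is due to Li, Wei and Xu \cite{LWX}. For other shifts, the last authors used the weighted Minkowski inequality of \cite{LXia} to prove the following result, in the wider setting of sub-static warped products.

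\begin{thmB}[\cite{LWX}]
Let $n\geq2$ and $\e\in\R$. Suppose that $\Sigma$ is connected and static convex, that is, its principal curvatures are at least $\Vn/V$. If $(V-\e\Vn)(p-\e)>0$ on $\Sigma$, then \eqref{shift} holds.
\end{thmB}

They asked whether static convexity is needed, especially in $\HH^{n+1}$ with $0<|\e|<1$ \cite[Problem 1.1]{LWX}. Since $(n+1)\int_\Omega V\,d\vol=\int_\Sigma\Vn\,d\mu$, all these inequalities have the form
\begin{equation}\label{main}
\int_\Sigma\big(A(p)V+B(p)\Vn\big)\,d\mu\geq0 .
\end{equation}
One may therefore ask, more generally, which functions $A$ and $B$ can occur. On a geodesic sphere with $p=t$, inequality \eqref{main} says that $tA(t)+B(t)\geq0$. Our main result is that, under a convexity condition on the integrand, it is enough to test \eqref{main} on spheres.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $1\leq b<\coth R$, and let $I$ be an open interval containing $(b,\infty)$ and all values of $p$. Let $A,B:I\to\R$ be functions such that $A+B$ and $A-B$ are convex and $A$ is non-increasing. If
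\begin{equation}\label{ball}
tA(t)+B(t)\geq0\qquad\text{for all }t>b,
\end{equation}
then \eqref{main} holds. If moreover $A$ is strictly convex on $(b,\infty)$, then equality in \eqref{main} forces $\Omega$ to be a geodesic ball.
\end{thm}

The choice $b=1$ is allowed for every domain, and the choice $I=\R$ places no restriction on the curvature of $\Sigma$.

Theorem A is proved in \cite{Br,HWZ,LWX} by normal flows. Our proof of Theorem \ref{thm:main} uses instead a capillary graph over $\Omega$, in a hyperbolic space of one more dimension, with small gravity and small contact angle. Its normalized mean curvature is a function $q>b$ on $\overline\Omega$, a smooth weighted relative of the variational mean curvature of a set \cite{Ba}. A Reilly type identity (Lemma \ref{lem:div}) bounds the left side of \eqref{main} from below by $(n+1)\int_\Omega(qA(q)+B(q))V\,d\vol$, up to an arbitrarily small error. On $\Sigma$ we compare the integrand with its tangent line at $p=q$. The Cauchy-Schwarz argument of \cite{LWX} amounts to such a comparison with a constant $q$.

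We give two applications. The first extends Theorem A to all shifts in $[-1,1]$ and removes its curvature hypothesis.

\begin{cor}\label{cor}
Let $-1\leq\e\leq1$ and $1\leq b<\coth R$, with $b>\e$. Define
\[
f(t)=\frac1{t-\e}\quad\text{for }t\geq b,\qquad f(t)=\frac{2b-\e-t}{(b-\e)^2}\quad\text{for }t<b .
\]
Then, with no assumption on the curvature of $\Sigma$,
\begin{equation}\label{free}
\int_\Sigma f(p)\,(V-\e\Vn)\,d\mu\geq(n+1)\int_\Omega V\,d\vol,
\end{equation}
with equality exactly for geodesic balls.
\end{cor}

For $t>\e$ we have $f(t)\leq1/(t-\e)$, strictly so when $t<b$. Thus \eqref{free} implies \eqref{shift} whenever $p>\e$, and it sharpens each of the three cases of Theorem A.

The second application is the complete list of sharp inequalities of the form \eqref{main}. A \emph{supporting line} of $F:I\to\R$ at $t$ is an affine function which is at most $F$ on $I$ and equals $F$ at $t$.

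\begin{thm}\label{thm:class}
Let $n\geq1$, let $I=(a,\infty)$ with $-\infty\leq a\leq1$, and let $A,B:I\to\R$ be continuous. The following are equivalent.
\begin{enumerate}[(i)]
\item Inequality \eqref{main} holds for every $\Omega$ with $p>a$, and it is an equality for every geodesic ball.
\item For every $t>1$ we have $B(t)=-tA(t)$, and both $A+B$ and $A-B$ have a supporting line at $t$.
\end{enumerate}
If these conditions hold and $A$ is not constant on $(1,\infty)$, then geodesic balls are the only equality cases.
\end{thm}

For instance, in the class $H>n$ considered in \cite{HWZ}, a continuous function $\phi$ on $(1,\infty)$ satisfies
\[
\int_\Sigma\phi(p)(V-p\Vn)\,d\mu\geq0\quad\text{for all }\Omega
\]
if and only if $(1+t)\phi(t)$ and $(1-t)\phi(t)$ are both convex. Inequality \eqref{shift} is the case $\phi=1/(t-\e)$. Another admissible function is $\phi=1/(t+1)$ for $t\leq3$ and $\phi=(t+1)/(8(t-1))$ for $t\geq3$. It is not analytic, so it is not a superposition of the former ones. Theorem \ref{thm:class} also shows that, for $\e<1$ and $b=1$, the function $f$ is the smallest continuous function for which \eqref{free} holds on all domains with equality on balls.

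Finally, we treat arbitrary real shifts by a separate argument.

\begin{thm}\label{thm:shift}
Let $n\geq2$ and $\e\in\R$. Suppose that $V-\e\Vn$ and $p-\e$ are both positive on $\Sigma$, or both negative on $\Sigma$. Then \eqref{shift} holds, with equality exactly for geodesic balls. On the other hand, for every $|\e|>1$ there is a domain with $p>\e$ for which \eqref{shift} fails.
\end{thm}

Hence static convexity can be deleted from Theorem B, which settles the problem of Li, Wei and Xu in $\HH^{n+1}$. We do not treat other warped products.

Section \ref{sec:2} contains the divergence identity and the construction of the capillary graphs. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:3}, and Theorems \ref{thm:class} and \ref{thm:shift} in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Hypersurfaces in hyperbolic space}
We write $\bar g=\la\cdot,\cdot\ra$, $\bn$ and $\divv$ for the metric, connection and divergence of $\HH^{n+1}$. The second fundamental form of $\Sigma$ is $h(e,e')=\la\bn_e\nu,e'\ra$, with eigenvalues $\kappa_1,\dots,\kappa_n$. Recall that
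\[
\bn^2V=V\bar g,\qquad |\bn V|=V\tanh r\leq V\tanh R\quad\text{on }\overline\Omega .
\]
Thus $V\pm\Vn\geq e^{-R}$ and $\Delta_\Sigma V=n(V-p\Vn)$, and the divergence theorem gives
\begin{equation}\label{mink}
\int_\Sigma\Vn\,d\mu=(n+1)\int_\Omega V\,d\vol,\qquad\int_\Sigma(V-p\Vn)\,d\mu=0 .
\end{equation}

\subsection{Killing graphs}
Give $\HH^{n+1}\times\R$ the metric $\bar g+V^2dz^2$, which makes it isometric to $\HH^{n+2}$. The field $\xi=\partial_z$ is Killing. With $\varphi=\log V$, the connection satisfies
\[
\hn_Y\xi=\hn_\xi Y=Y(\varphi)\xi,\qquad\hn_\xi\xi=-V\bn V
\]
for vector fields $Y$ on $\HH^{n+1}$. For a smooth function $w$, set
\[
\Theta=(1+V^2|\bn w|^2)^{-1/2},\qquad T=T[w]=\Theta V\bn w,
\]
so that $|T|^2+\Theta^2=1$. The graph $G=\{z=w\}$ has tangent vectors $Y+Y(w)\xi$ and unit normal $N=T-\Theta\xi/V$. The horizontal part of $\hn_{Y+Y(w)\xi}N$ is
\[
SY=\bn_YT+\la T,Y\ra\bn\varphi .
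\]
So $S$ is conjugate to the Weingarten map of $G$, and has real eigenvalues. The mean curvature of $G$ is given by the quasilinear elliptic operator
\[
\cH[w]=\tr S=V^{-1}\divv(VT).
\]
Put $q=\cH[w]/(n+1)$ and $K=S-q\operatorname{Id}$. Then
\begin{equation}\label{trace}
\tr K=0,\qquad\tr(K^2)\geq0 .
\end{equation}

\begin{lem}\label{lem:div}
For $s\in\R$, the vector field $W=VT+s\bn V$ satisfies
\[
\divv W=(n+1)(q+s)V,\qquad\divv(KW)=V\tr(K^2)+nW(q).
\]
\end{lem}
\begin{proof}
The first formula is immediate. For the second, use an orthonormal frame and sum over repeated indices. We have
\[
K_{ij}=\bn_jT_i+\varphi_iT_j-q\delta_{ij},\quad\varphi_{ij}=\delta_{ij}-\varphi_i\varphi_j,\quad\divv T=(n+1)q-T(\varphi).
\]
Since the Ricci tensor is $-n\bar g$, also $\bn_i\bn_jT_i=\bn_j\divv T-nT_j$. Hence
\begin{align*}
\bn_iK_{ij}&=nq_j+\varphi_i(\bn_iT_j-\bn_jT_i)+T(\varphi)\varphi_j-|\bn\varphi|^2T_j\\
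&=nq_j+\varphi_i(K_{ji}-K_{ij}).
\end{align*}
Moreover, $W_j=V(T_j+s\varphi_j)$ and
\[
\bn_iW_j=V\big(K_{ji}+(q+s)\delta_{ij}+\varphi_iT_j-\varphi_jT_i\big).
\]
As $\tr K=0$, it follows that
\begin{align*}
(\bn_iK_{ij})W_j&=nW(q)+V\varphi_iT_j(K_{ji}-K_{ij}),\\
K_{ij}\bn_iW_j&=V\tr(K^2)+V\varphi_iT_j(K_{ij}-K_{ji}).
\end{align*}
Adding these two lines proves the lemma.
\end{proof}

\subsection{A capillary problem}
For $0<\delta<1$ and $0<\theta<1$, consider
\begin{equation}\label{cap}
\cH[w]=(n+1)\delta w\quad\text{in }\Omega,\qquad\la T,\nu\ra=\theta\quad\text{on }\Sigma .
\end{equation}
A solution has $q=\delta w$. This is a capillary problem with positive gravity, of the kind studied by Korevaar \cite{Ko} and, for Killing graphs, by Lira and Wanderley \cite{LW}. We need bounds on $q$ that are uniform in $\delta$ and $\theta$, so we give the argument. Step 2 follows Korevaar's method.

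\begin{prop}\label{prop:cap}
Problem \eqref{cap} has a solution $w\in C^\infty(\overline\Omega)$, and $0\leq q\leq\Lambda$ for a constant $\Lambda$ depending only on $\Omega$ and $o$. If $1<b'<\coth R$ and $\theta=\sqrt{1-\delta^2}$, then $q\geq b'$ for all sufficiently small $\delta$.
\end{prop}
\begin{proof}
Fix $\rho\in C^\infty(\overline\Omega)$ with $\rho<0$ and $|\bn\rho|\leq1$ in $\Omega$, and with $\rho=0$ and $\bn\rho=\nu$ on $\Sigma$. Let $w$ be a smooth solution.

\emph{Step 1: bounds on $q$.} The graph of $v=-\sqrt{-\rho}$ is part of the closed smooth hypersurface $\{z^2+\rho=0\}$, so $\cH[v]\leq C$ in $\Omega$. As $v$ has infinite slope at $\Sigma$, the maximum of $w-v$ is attained in $\Omega$. At that point, $(n+1)\delta w=\cH[w]\leq\cH[v]\leq C$. Thus $q\leq\Lambda:=C/(n+1)+\max|v|$ everywhere.

Next let $\beta\geq0$ with $\beta\tanh R<\theta$. Let $v_\beta$ be a function of $V$, smooth on $\overline\Omega$, with
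\[
\bn v_\beta=\frac{\beta\,\bn V}{V\sqrt{V^2-\beta^2(V^2-1)}} .
\]
Then $T[v_\beta]=\beta\bn\varphi$ and $\cH[v_\beta]=(n+1)\beta$. Suppose that $w-v_\beta$ attains its minimum on $\Sigma$. There the tangential derivatives of $w$ and $v_\beta$ agree, and $\partial_\nu w\leq\partial_\nu v_\beta$. Hence $\theta\leq\la T[v_\beta],\nu\ra\leq\beta\tanh R$, a contradiction. So the minimum is attained in $\Omega$, at a point where $\delta w\geq\beta$. It follows that $q\geq\beta-\delta\operatorname{osc}v_\beta$ everywhere. Taking $\beta=0$ gives $q\geq0$. Taking a fixed $\beta\in(b',\coth R)$ gives the last assertion.

\emph{Step 2: gradient bound.} Fix $\delta$ and $\theta_0<1$, and let $\theta\leq\theta_0$. Constants in this step may depend on $\delta$ and $\theta_0$. Let $\cA$ be the second fundamental form of $G$, and let $\mathcal L=\Delta_G+|\cA|^2$. Put
\[
\sigma=-\la N,\xi\ra=V\Theta,\qquad\zeta=1-\theta\la N,\bn\rho\ra-M\rho\geq1-\theta_0,
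\]
where $M>0$ will be chosen. We bound $\zeta/\sigma$ from above.

Along $\partial G$, the vector $\eta=\nu-\theta N$ is an outward conormal, and $|\eta|^2=\zeta=1-\theta^2$. We have
\[
\eta(\zeta)=-\theta\cA(\eta,\eta)-M(1-\theta^2)+O(1).
\]
The part of $\xi$ tangent to $G$ is $\xi+\sigma N=\frac{\theta\sigma}{1-\theta^2}\eta+Z$, where $Z$ is tangent to $\partial G$ and $Z=\xi+O(\sigma)$. Differentiating $\la N,\nu\ra=\theta$ along $Z$ gives $\cA(Z,\eta)=-\la N,\hn_Z\nu\ra=O(\sigma)$, because $\hn_\xi\nu=\nu(\varphi)\xi$. Likewise $\la N,\hn_\eta\xi\ra=\la N,\hn_\nu\xi\ra=O(\sigma)$. Therefore
\[
\eta(\sigma)=-\frac{\theta\sigma}{1-\theta^2}\cA(\eta,\eta)+O(\sigma),\qquad\eta\Big(\log\frac\zeta\sigma\Big)=-M+O(1),
\]
with $O(1)$ independent of $M$. Fix $M$ so large that the last expression is negative. Then $\zeta/\sigma$ attains its maximum at an interior point.

On $G$ we have $\cH=(n+1)\delta z$, so $\nabla^G\cH$ is bounded, and $\cH$ is bounded by Step 1. The Jacobi equation for the Killing field $\xi$ reads
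\[
\mathcal L\sigma=(n+1)\sigma-\la\nabla^G\cH,\xi\ra=(n+1)\sigma-(n+1)\delta(1-\Theta^2).
\]
The Codazzi equation gives $\mathcal L\la N,\bn\rho\ra=O(1+|\cA|)$, and $\Delta_G\rho=O(1)$. So
\[
\mathcal L\zeta\geq(1-M\rho)|\cA|^2-C(1+|\cA|)\geq-C' .
\]
At the maximum point of $\zeta/\sigma$ we obtain
\[
0\geq\sigma\mathcal L\zeta-\zeta\mathcal L\sigma\geq(n+1)\delta(1-\theta_0)(1-\Theta^2)-C''\Theta .
\]
This bounds $\Theta$ from below at that point. Hence $\zeta/\sigma$, and with it $|\bn w|$, is bounded everywhere.

\emph{Step 3: existence.} We use the continuity method in $\theta\in[0,\theta_0]$, starting from $w=0$ at $\theta=0$. The linearized problem is an oblique derivative problem with zeroth order coefficient $-(n+1)\delta<0$, so it is invertible. By Steps 1 and 2, the solutions are bounded in $C^1(\overline\Omega)$, and \eqref{cap} is a uniformly elliptic conormal problem with smooth data. The standard estimates for such problems then bound the solutions in $C^{2,\alpha}(\overline\Omega)$; see \cite[Chapter 10]{LU} and \cite[Section 17.9]{GT}. Thus a solution exists for every $\theta\leq\theta_0$, and it is smooth by Schauder theory.
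\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}
Fix $b'\in(b,\coth R)$. For small $\delta$, let $w$ solve \eqref{cap} with $\theta=\sqrt{1-\delta^2}$. Then
\begin{equation}\label{gradq}
b'\leq q\leq\Lambda,\qquad\bn q=\frac{\delta}{V\Theta}\,T,\qquad V\Theta|\bn q|\leq\delta .
\end{equation}
Let $I_0\subset I$ be a compact interval containing $[b',\Lambda]$ and the values of $p$. For a smooth convex function $F$ on $I_0$, define
\begin{align*}
D_F(x,y)&=F(x)-F(y)-F'(y)(x-y)\geq0,\\
\mathcal R_\delta(F)&=\int_\Sigma D_F(p,q)\,d\mu+\int_\Omega F''(q)|\bn q|\,d\vol\geq0 .
\end{align*}
The next estimate is the heart of the proof.

\begin{prop}\label{prop:key}
There is $c_0=c_0(n,R)>0$ with the following property. For $s=\pm1$, every smooth convex $F$ on $I_0$ and all small $\delta$,
\begin{align*}
\int_\Sigma F(p)(V+s\Vn)\,d\mu\geq{}&\int_\Omega\Big((n+1)(q+s)F(q)-\frac1nF'(q)\tr(K^2)\Big)V\,d\vol\\
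&+c_0\mathcal R_\delta(F)-C_F\delta,
\end{align*}
where $C_F$ does not depend on $\delta$.
\end{prop}
\begin{proof}
Constants in this proof may depend on $F$, but not on $\delta$. Let $W=VT+s\bn V$, so that $|W|\leq2V$. We apply the divergence theorem to
\[
Y=F(q)W-\frac1nF'(q)KW .
\]
By Lemma \ref{lem:div}, the two terms containing $F'(q)W(q)$ cancel, and
\begin{equation}\label{divY}
\divv Y=(n+1)(q+s)F(q)V-\frac1nF'(q)V\tr(K^2)-\frac1nF''(q)\la\bn q,KW\ra .
\end{equation}

\emph{The interior term.} Since $|T|^2=1-\Theta^2$, the definition of $K$ gives
\[
\la T,KW\ra=-\Theta\,W(\Theta)-(q-T(\varphi))\la T,W\ra .
\]
Multiplying by $-\delta/(V\Theta)$ and using \eqref{gradq}, we get
\begin{equation}\label{split}
-\la\bn q,KW\ra=(q-T(\varphi))\,W(q)+\frac\delta V\,W(\Theta).
\end{equation}
Put $c_1=1-\tanh R>0$. Then $c_1\leq q-T(\varphi)\leq\Lambda+1$. Since $\bn q$ is a positive multiple of $T$, and $|T|\geq1-\Theta^2$,
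\[
W(q)\geq V|\bn q|\,(|T|-\tanh R)\geq c_1|\bn q|-V\Theta^2|\bn q|\geq c_1|\bn q|-\delta .
\]
For the last term of \eqref{split}, we integrate by parts:
\begin{align*}
\int_\Omega\frac{F''(q)}V\,W(\Theta)\,d\vol={}&\int_\Sigma\frac{F''(q)}V\,\Theta\la W,\nu\ra\,d\mu\\
&-\int_\Omega\Theta\Big(\frac{F'''(q)}V\,W(q)+F''(q)\divv\frac WV\Big)d\vol .
\end{align*}
The right side is bounded independently of $\delta$. Indeed, $\Theta|W(q)|\leq2\delta$ by \eqref{gradq}, and $\divv(W/V)=(n+1)(q+s)-W(V)/V^2$ is bounded. Consequently
\begin{equation}\label{int}
-\int_\Omega F''(q)\la\bn q,KW\ra\,d\vol\geq c_1^2\int_\Omega F''(q)|\bn q|\,d\vol-C\delta .
\end{equation}

\emph{The boundary term.} On $\Sigma$, write $T=\theta\nu+\tau$ with $\tau$ tangential. Then $|\tau|\leq\delta$ and $1-\theta\leq\delta^2$. For a unit tangent vector $e$,
\[
\la Ke,\nu\ra=-h(e,\tau)+\la\tau,e\ra\,\nu(\varphi)=O(\delta).
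\]
Because $\tr K=0$, the normal component of $K$ is minus its tangential trace:
\[
\la K\nu,\nu\ra=-\big(\theta H+\divv_\Sigma\tau+\tau(\varphi)-nq\big)=-n(p-q)-\divv_\Sigma\tau+O(\delta).
\]
The function $\psi=\la W,\nu\ra=\theta V+s\Vn$ is bounded in $C^1(\Sigma)$, and it is positive for small $\delta$. We obtain
\[
\la Y,\nu\ra=\psi\big(F(q)+F'(q)(p-q)\big)+\frac1n\psi F'(q)\divv_\Sigma\tau+O(\delta).
\]
By \eqref{gradq}, $\tau(q)=\delta|\tau|^2/(V\Theta)\geq0$. Hence
\[
\int_\Sigma\psi F'(q)\divv_\Sigma\tau\,d\mu=-\int_\Sigma\big(\psi F''(q)\tau(q)+F'(q)\tau(\psi)\big)\,d\mu\leq C\delta,
\]
and therefore
\begin{equation}\label{bdry}
\int_\Sigma\la Y,\nu\ra\,d\mu\leq\int_\Sigma(V+s\Vn)\big(F(p)-D_F(p,q)\big)\,d\mu+C\delta .
\end{equation}
The proposition follows from \eqref{divY}, \eqref{int} and \eqref{bdry}, with $c_0=\min\{e^{-R},c_1^2/n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
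Denote the left side of \eqref{main} by $\mathcal D(A,B)$. Mollify $A$ and $B$ with the same nonnegative kernel to obtain smooth functions $A_k\to A$ and $B_k\to B$, converging uniformly on $I_0$. Then $A_k\pm B_k$ are convex, $A_k'\leq0$, and the $A_k'$ are uniformly bounded on $I_0$.

Apply Proposition \ref{prop:key} to $F=\frac12(A_k+sB_k)$ for $s=1$ and $s=-1$, and add the results. The terms containing $\tr(K^2)$ add up to $-\frac1nA_k'(q)V\tr(K^2)$, which is nonnegative by \eqref{trace}. Since $\mathcal R_\delta$ is linear in $F$,
\[
\mathcal D(A_k,B_k)\geq(n+1)\int_\Omega\big(qA_k(q)+B_k(q)\big)V\,d\vol+c_0\mathcal R_\delta(A_k)-C_k\delta .
\]
Choose $\delta_k$ so small that $C_k\delta_k\to0$, and write $q_k$ for the corresponding function $q$. By \eqref{ball} and uniform convergence,
\[
\mathcal D(A,B)\geq c_0\limsup_{k\to\infty}\mathcal R_{\delta_k}(A_k)\geq0 .
\]
This proves \eqref{main}.

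Suppose now that equality holds and that $A$ is strictly convex on $(b,\infty)$. Then
\[
\int_\Sigma D_{A_k}(p,q_k)\,d\mu\to0,\qquad\int_\Omega\big|\bn(A_k'(q_k))\big|\,d\vol\to0 .
\]
The mean value of $A_k'(q_k)$ over $\Omega$ equals $A_k'(y_k)$ for some $y_k\in[b',\Lambda]$. As $\Omega$ is connected, the Poincar\'e and trace inequalities in $W^{1,1}(\Omega)$ give
\[
\int_\Sigma|A_k'(q_k)-A_k'(y_k)|\,d\mu\to0 .
\]
Convexity implies
\[
D_{A_k}(p,y_k)\leq D_{A_k}(p,q_k)+\big(A_k'(q_k)-A_k'(y_k)\big)(p-y_k),
\]
so $\int_\Sigma D_{A_k}(p,y_k)\,d\mu\to0$. Along a subsequence, $y_k\to y>b$ and $A_k'(y_k)\to m$. In the limit, $A(t)\geq A(y)+m(t-y)$ on $I_0$, with equality at every value $t$ of $p$. Since $A$ is convex, and strictly convex near $y$, this forces $p\equiv y>1$. By Alexandrov's theorem in hyperbolic space (see \cite{MR}), each component of $\Sigma$ is a geodesic sphere. As $p>0$, the connected set $\Omega$ lies inside each of them. So $\Omega$ is a geodesic ball.
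\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $f$ is convex and decreasing on $\R$, and strictly convex on $(b,\infty)$. Take $A=f$ and $B=-\e f-1$. Then $A\pm B=(1\mp\e)f\mp1$ is convex, and $tA(t)+B(t)=0$ for $t>b$. Theorem \ref{thm:main} and \eqref{mink} give \eqref{free}, and show that equality can hold only for a ball. Conversely, a geodesic ball has constant $p\geq\coth R>b$, so it gives equality by \eqref{mink}.
\end{proof}

\section{Proof of Theorems \ref{thm:class} and \ref{thm:shift}}\label{sec:4}
The necessity of convexity comes from rapidly oscillating perturbations of spheres, a standard device in the calculus of variations (see \cite{Da}).

\begin{lem}\label{lem:osc}
Let $A,B$ be continuous on an open interval $I$, and suppose that \eqref{main} holds whenever $p$ takes its values in $I$. Let $t_0\in I$ satisfy $t_0>1$ and $B(t_0)=-t_0A(t_0)$. Then $A+B$ and $A-B$ have supporting lines at $t_0$.
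\end{lem}
\begin{proof}
Fix $\lambda\in(-1,1)$. Choose a geodesic sphere $\Sigma_0$ with $p=t_0$ and a point $x_0\in\Sigma_0$ at which $\Vn=\lambda V$. For this it suffices to take $\tanh r(x_0)=|\lambda|$ and $\nu(x_0)=\pm\partial_r$. On a small neighborhood $U\subset\Sigma_0$ of $x_0$, take a coordinate function $y$ with $|\nabla y|=1$, and let $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$.

Let $\gamma$ be a smooth $1$-periodic function of mean zero such that $t_0+\gamma$ takes its values in $I$. Write $\gamma=-g''/n$ with $g$ periodic. The functions $k^{-2}\chi g(ky)$ tend to $0$ in $C^1$ and are bounded in $C^2$. Hence their normal graphs over $\Sigma_0$ satisfy $p=t_0+\chi\gamma(ky)+o(1)$ uniformly as $k\to\infty$. In particular, \eqref{main} applies to these graphs for large $k$.

Put $\Phi(t,x)=A(t)V(x)+B(t)\Vn(x)$ for $x\in\Sigma_0$. By \eqref{mink}, $\int_{\Sigma_0}\Phi(t_0,x)\,d\mu=0$. Letting $k\to\infty$ in \eqref{main} therefore gives
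\[
\int_U\int_0^1\big(\Phi(t_0+\chi(x)\gamma(s),x)-\Phi(t_0,x)\big)\,ds\,d\mu\geq0 .
\]
Let $\chi$ increase to $1$ on $U$, divide by the area of $U$, and shrink $U$ to $x_0$. For $F=A+\lambda B$ we obtain $\int_0^1F(t_0+\gamma(s))\,ds\geq F(t_0)$. By continuity, this also holds for $\lambda=\pm1$. Letting $\gamma$ approximate a step function with two values, we conclude that
\[
\frac{F(t_0)-F(t_1)}{t_0-t_1}\leq\frac{F(t_2)-F(t_0)}{t_2-t_0}\qquad\text{for all }t_1<t_0<t_2\text{ in }I.
\]
Any number between the supremum of the left side and the infimum of the right side is the slope of a supporting line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{mink}, equality on all geodesic balls is equivalent to $B(t)=-tA(t)$ for $t>1$. So (i) implies (ii) by Lemma \ref{lem:osc}.

Assume (ii). Define $\tilde A,\tilde B$ by letting $\tilde A\pm\tilde B$ be the supremum of the affine functions lying below $A\pm B$ on $I$. Then $\tilde A\pm\tilde B$ are finite and convex, and $(\tilde A,\tilde B)=(A,B)$ on $(1,\infty)$. Since $V\pm\Vn>0$, we have $\mathcal D(A,B)\geq\mathcal D(\tilde A,\tilde B)$. For $t>1$, the function $(1-t)A(t)=A(t)+B(t)$ lies above an affine function, so $A(t)$ is bounded above as $t\to\infty$. The convex function $\tilde A$ is therefore non-increasing. Theorem \ref{thm:main} with $b=1$ now gives (i).

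For the last assertion, it suffices to show that $A$ is either strictly convex or constant on $(1,\infty)$. Suppose that $A$ is affine on some subinterval. There $B$ and $-B$ are both convex, so $B=-tA$ is affine, and $A$ equals a constant $c$. Being convex and non-increasing, $A$ satisfies $A\geq c$ on $(1,\infty)$ and $A=c$ on a half-line $[t_1,\infty)$. The function $(1-t)(A(t)-c)$ is convex on $(1,\infty)$ and vanishes on that half-line, so it is nonnegative. Thus $A\equiv c$ on $(1,\infty)$.
\end{proof}

We turn to Theorem \ref{thm:shift}. In the positive case, we replace the weight $e^{(n+1)t}$ of \cite{HWZ} by one adapted to $\e$. In the negative case, we run the covering argument of Montiel and Ros \cite{MR} along null lines of de Sitter space. The use of null hypersurfaces for Heintze-Karcher inequalities goes back to Wang, Wang and Zhang \cite{WWZ}.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
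Inequality \eqref{shift} is \eqref{main} with $A=1/(t-\e)$ and $B=-tA$, so geodesic balls give equality. If $|\e|>1$, then one of the functions $A\pm B=(1\mp\e)A\mp1$ is strictly concave on $(\e,\infty)$. Lemma \ref{lem:osc} then gives the last assertion of the theorem.

\smallskip
\emph{Case 1: $V>\e\Vn$ and $p>\e$.} Write $j_a(t)=\cosh t-a\sinh t$. Let $d$ be the distance to $\Sigma$, and let $t_*(y)$ be the cut distance of $y\in\Sigma$ in the inward direction. Up to a null set, $\Omega$ is parametrized bijectively by $\exp_y(-t\nu)$ with $0<t<t_*(y)$. The Jacobian is $J=\prod_ij_{\kappa_i}(t)$, and its factors are positive. Thus $J\leq j_p^n$ by the arithmetic-geometric mean inequality. Also $j_\e>j_p\geq0$ on $(0,t_*(y)]$ for every $y$, so $j_\e(d)^{-n-1}$ is Lipschitz on $\overline\Omega$.

Along each normal geodesic we have $V''=V$. So $j_\e V-j_\e'V'$ is constant along it, equal to $(V-\e\Vn)(y)$. Hence, almost everywhere,
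\[
\divv\big(j_\e(d)^{-n-1}\bn V\big)=(n+1)j_\e(t)^{-n-2}\,(V-\e\Vn)(y).
\]
The divergence theorem and the identity $(j_p/j_\e)'=-(p-\e)j_\e^{-2}$ give
\begin{align*}
\int_\Sigma\Vn\,d\mu&=(n+1)\int_\Sigma(V-\e\Vn)\int_0^{t_*}j_\e^{-n-2}J\,dt\,d\mu\\
&\leq\int_\Sigma\frac{V-\e\Vn}{p-\e}\Big(1-(j_p/j_\e)^{n+1}(t_*)\Big)d\mu .
\end{align*}
This proves \eqref{shift}. In case of equality, $J=j_p^n$ and $j_p(t_*)=0$. Then $\Sigma$ is umbilic with $p>1$, and $\Omega$ is a geodesic ball.

\smallskip
\emph{Case 2: $V<\e\Vn$ and $p<\e$.} Since $|\Vn|<V$ and $\int_\Sigma\Vn\,d\mu>0$, we have $\e>1$. Thus $\Vn>0$, and $\Omega$ is star-shaped about $o$. Put $\ell=(\e^2-1)^{-1/2}$ and $c=\e\ell$, so that $c^2=1+\ell^2$. In the hyperboloid model, write $x=(V,\vec x)$ and $\nu=(\Vn,\vec\nu)$. The map $x\mapsto\vec x$ carries $V\,d\vol$ to Lebesgue measure on $\R^{n+1}$. On $\Sigma$ we have $V<\e|\vec x|$, that is, $|\vec x|>\ell$.

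For vectors $Q=(Q_0,\vec Q,Q_1)\in\R^{n+3}$, use the Lorentz product with $\la Q,Q\ra=-Q_0^2+|\vec Q|^2+Q_1^2$. For $x\in\Sigma$, let
\[
P=(x,c),\qquad L^\pm=(-\e x\pm\nu,\,-1/\ell),\qquad L=L^+ .
\]
Then $\la P,P\ra=\ell^2$, and $L^\pm$ are the two null directions orthogonal to $P$ and $T_x\Sigma$. If $Q=P+sL^\pm$, direct calculation gives
\begin{equation}\label{boost}
Q_0L_1^\pm-Q_1L_0^\pm=\ell\,(V\mp\e\Vn),
\end{equation}
which is negative exactly for the upper sign. Let
\[
s_f=\frac1{\max_i(\e-\kappa_i)},\qquad s_h=\frac{V+c}{\e V-\Vn+1/\ell} .
\]
Along the line $Q=P+sL$, the quantity $Q_0+Q_1$ is positive exactly for $s<s_h$.

We use the following observation twice. Suppose that $\la Q,Q\ra=\ell^2$, that $Q_1\leq c$, and that the function $\Phi_Q=\la Q,P\ra-\ell^2$ on $\Sigma$ attains its maximum value $0$ at $x$. Then $Q-P(x)$ is null and orthogonal to $P(x)$ and $T_x\Sigma$. So $Q=P(x)+sL^\pm(x)$, and $s\geq0$ because $Q_1\leq c$. If the upper sign occurs, the Hessian of $\Phi_Q$ at $x$ has eigenvalues $s(\e-\kappa_i)-1$, and hence $s\leq s_f(x)$.

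\emph{Step 1: covering.} Let $z\in\Omega$ with $|\vec z|>\ell$. Put $\varrho=(|\vec z|^2-\ell^2)^{1/2}$ and $Q^t=(\varrho\cosh t,\vec z,\varrho\sinh t)$. Then $\Phi_{Q^t}\to-\infty$ uniformly as $t\to-\infty$. Let $x_1\in\Sigma$ lie on the ray from $o$ through $z$, and let $\tanh t_1=c/V(x_1)$. Then $\varrho\sinh t_1\leq c$ and
\[
\Phi_{Q^{t_1}}(x_1)=|\vec z||\vec x_1|-\ell^2-\varrho\,(|\vec x_1|^2-\ell^2)^{1/2}\geq0 .
\]
So there is a least $t\leq t_1$ for which $\max\Phi_{Q^t}=0$. At a maximum point $x$, we have $Q^t=P+sL^\pm$, with $s>0$ because $z\notin\Sigma$. Since $\la\partial_tQ^t,Q^t\ra=0$, the minimality of $t$ and \eqref{boost} give
\[
0\leq\partial_t\Phi_{Q^t}(x)=-s\la\partial_tQ^t,L^\pm\ra=-s\ell(V\mp\e\Vn).
\]
Hence the upper sign occurs, and $\vec z=\vec x+s(\vec\nu-\e\vec x)$ with $0<s\leq\min\{s_f,s_h\}$.

For such $s$, the map $(x,s)\mapsto\vec x+s(\vec\nu-\e\vec x)$ has Jacobian $(\e\Vn-V)J(s)$, where now $J(s)=\prod_i(1-s(\e-\kappa_i))$. On $[0,s_f)$, put
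\[
m(s)=-\frac{J'}{nJ}=\frac1n\sum_i\frac{\e-\kappa_i}{1-s(\e-\kappa_i)} .
\]
Then $m(0)=\e-p>0$ and $m'\geq m^2$, so $(J/m)'\leq-(n+1)J$. Let $\Sigma'=\{s_h<s_f\}$. The area formula gives
\begin{equation}\label{cover}
(n+1)\int_\Omega V\,d\vol-\ell^{n+1}|\Sn|\leq\int_\Sigma\frac{\e\Vn-V}{\e-p}\,d\mu-\int_{\Sigma'}(\e\Vn-V)\frac Jm(s_h)\,d\mu .
\end{equation}
It remains to show that the last integral is at least $\ell^{n+1}|\Sn|$.

\emph{Step 2: the end points.} Write $P+s_hL=(\gamma,\ell\Gamma,-\gamma)$. This defines smooth maps $\gamma:\Sigma\to\R$ and $\Gamma:\Sigma\to\Sn$. In a principal direction $e_i$, the derivative of $P+s_hL$ is $(1-s_h(\e-\kappa_i))e_i$ plus a multiple of $L$. So $\Gamma$ has Jacobian $\ell^{-n}|J(s_h)|$. For $\omega\in\Sn$, define
\[
\psi(\omega)=\max_{x\in\Sigma}\frac{\ell\,\omega\cdot\vec x-\ell^2}{V(x)+c}>0 .
\]
Since $\la P+s_hL,P\ra=\ell^2$, we have $\gamma\leq\psi\circ\Gamma$.

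The observation above applies to $Q=(\psi(\omega),\ell\omega,-\psi(\omega))$. Here the left side of \eqref{boost} equals $\psi(\omega)(L_0^\pm+L_1^\pm)<0$, so the upper sign occurs. Thus there is $x\in\Sigma$ with
\[
\Gamma(x)=\omega,\qquad\gamma(x)=\psi(\omega),\qquad s_h(x)\leq s_f(x).
\]
For almost every $\omega$, Sard's theorem gives $x\in\Sigma'$. Then $\psi_0=\gamma\circ\Gamma^{-1}$ is defined near $\omega$ and touches $\psi$ from below at $\omega$.

Regard $L$ and $Q=(\psi_0,\ell\omega,-\psi_0)$ as functions on an open subset of $\Sn$, with Laplacian $\Delta$. Then $\Delta Q+nQ=(\Delta\psi_0+n\psi_0)(1,\vec0,-1)$. Take the product with $L$. Since $L$ is orthogonal to $Q$ and to $dQ$, the left side gives $-\la dL,dQ\ra=n\ell^2m(s_h)$. By \eqref{boost}, $\la L,(1,\vec0,-1)\ra=\ell(\e\Vn-V)/\psi_0$. Therefore, at $\omega$,
\[
0<\frac{\e\Vn-V}{m(s_h)}=\frac{\ell\,\psi}{\psi+\Delta\psi_0/n} .
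\]

The function $\psi$ is semiconvex, being a maximum of functions bounded in $C^2$. So it is twice differentiable almost everywhere, and its pointwise Laplacian $\Delta\psi$ is at most its distributional Laplacian. Moreover, $\Delta\psi\geq\Delta\psi_0$ at almost every $\omega$. The Poincar\'e inequality on $\Sn$ gives
\[
\int_{\Sn}\psi\Big(\psi+\frac{\Delta\psi}n\Big)\leq\int_{\Sn}\Big(\psi^2-\frac{|\nabla\psi|^2}n\Big)\leq\frac1{|\Sn|}\Big(\int_{\Sn}\psi\Big)^2 .
\]
By the area formula for $\Gamma$ and the Cauchy-Schwarz inequality,
\[
\int_{\Sigma'}(\e\Vn-V)\frac Jm(s_h)\,d\mu\geq\ell^{n+1}\int_{\Sn}\frac{\psi}{\psi+\Delta\psi/n}\geq\ell^{n+1}|\Sn| .
\]
Together with \eqref{cover}, this proves \eqref{shift}. In case of equality, $m'(0)=m(0)^2$ at every point. So $\Sigma$ is umbilic, and the star-shaped domain $\Omega$ is a geodesic ball.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) 58 (1962), 303--315.
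\bibitem{Ba} E. Barozzi, \emph{The curvature of a set with finite area}, Rend. Lincei Mat. Appl. 5 (1994), 149--159.
\bibitem{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.
\bibitem{Da} B. Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed., Springer, 2008.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.
\bibitem{HWZ} Y. Hu, Y. Wei and T. Zhou, \emph{A Heintze-Karcher type inequality in hyperbolic space}, J. Geom. Anal. 34 (2024), Paper No. 113; arXiv:2306.14591.
\bibitem{Ko} N. J. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988), 1--31.
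\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.
\bibitem{LWX} H. Li, Y. Wei and B. Xu, \emph{New Heintze-Karcher type inequalities in sub-static warped product manifolds}, arXiv:2504.15109.
\bibitem{LXu} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.
\bibitem{LXia} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019), 493--518.
\bibitem{LW} J. H. Lira and G. A. Wanderley, \emph{Existence of nonparametric solutions for a capillary problem in warped products}, arXiv:1307.2871.
\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 279--296.
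\bibitem{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.
\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana 3 (1987), 447--453.
\bibitem{WWZ} M.-T. Wang, Y.-K. Wang and X. Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. 105 (2017), 249--290.
\end{thebibliography}

\end{document}
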